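\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\p{\partial}
\newcommand\ve{\varepsilon}
\newcommand\cP{{\mathcal P}}
\newcommand\cH{{\mathcal H}}
\newcommand\cE{{\mathcal E}}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}

\begin{document}
\title[On propagation of Killing tensors]{On propagation of Killing tensors\\ in vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every dimension $n\ge5$ and every rank $d\ge2$ a Killing tensor, given near a Cauchy hypersurface of a smooth vacuum spacetime, may fail to extend to the spacetime, even as a conformal Killing tensor. Thus the Killing initial data equations have no analog in higher rank, which answers a question of Garc\'ia-Parrado and Khavkine in these dimensions. For real-analytic data we show that such equations do exist, in all ranks and dimensions. In dimension 4 we give counterexamples of arbitrarily high finite smoothness for conformal Killing tensors of rank 3.
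\end{abstract}

\section*{Introduction}

A Killing tensor of rank $d$ on a Lorentzian manifold $(M,g)$ is a first integral of the geodesic flow that is a homogeneous polynomial of degree $d$ in momenta. If the polynomial is only required to be conserved along null geodesics, it is a conformal Killing tensor. The case $d=1$ corresponds to infinitesimal isometries and conformal transformations. For $d\ge2$ one speaks of hidden symmetries, the best known being Carter's integral of the Kerr metric \cite{Ca}.

Let $g$ be a globally hyperbolic solution of the vacuum equations $\op{Ric}(g)=0$, with a Cauchy hypersurface $\Sigma$. Isometries {\em propagate}: a Killing vector field defined near $\Sigma$ extends to $M$. Moreover, Killing fields of $M$ correspond bijectively to solutions of a linear system on $\Sigma$, the Killing initial data equations, due to Moncrief \cite{Mo} and Coll \cite{Co}; see also Beig and Chru\'sciel \cite{BC}. So one can read the symmetries of a spacetime off its Cauchy data.

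Similar {\em initial data systems} were later found for Killing spinors in dimension 4 \cite{GV}, conformal Killing vectors \cite{GK1}, closed conformal Killing--Yano 2-forms \cite{GK2} and, most recently, normalized Killing vectors \cite{KMS}. Each of them can be derived from a {\em propagation identity}, that is, a hyperbolic equation satisfied by the left hand side of the equation in question. Garc\'ia-Parrado and Khavkine \cite[\S5]{GK1} raised the problem of constructing initial data systems for Killing tensors of higher rank and for their conformal version. As far as we know, no rank $d\ge2$ has been settled in any dimension $n\ge4$, apart from the special tensors built from the objects just listed.

In this paper we show that the answer depends on regularity. For real-analytic data a finite initial data system exists for Killing tensors of every rank in every dimension (Theorem \ref{TA}). For smooth data the answer is negative in all dimensions $n\ge5$ and all ranks $d\ge2$: Killing tensors do not propagate (Theorem \ref{TS}). In odd dimensions our examples are complete, asymptotically flat and arbitrarily close to the Minkowski data. It follows that there is no initial data system and no propagation identity of any order, and that even short time extension can fail.

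In Section \ref{S7} we turn to dimension 4. There we exhibit colliding plane waves of class $C^k$, with $k$ arbitrary, for which a conformal Killing tensor of rank 3 does not propagate (Theorem \ref{T4}). We do not decide the case of $C^\infty$ metrics in dimension 4, nor that of Killing--Yano forms.

The main examples consist of two gravitational waves of the type introduced by Bizo\'n, Chmaj and Schmidt \cite{BCS,BS}. The waves have different symmetry groups but share a quadratic integral; this is explained in Section \ref{S3}. To prove that the integral is lost when they meet, we use the prolongation of the Killing equation \cite{Wo,BCEG}, the tool behind the non-existence results of \cite{KM,KVL}, together with geometric optics \cite{L}. This reduces the problem to the divisibility of one explicit polynomial at one point. The method is described in Section \ref{S4} and applied in Sections \ref{S5} and \ref{S6}.

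\section{Killing tensors and the Cauchy problem}\label{S1}

We collect the standard facts used below. Throughout, $n=\dim M\ge3$, and all objects are $C^\infty$ unless stated otherwise.

\subsection{\sl Polynomial integrals.}\label{S1.1}
We identify symmetric contravariant tensors of rank $d$ with sections of the bundle $\cP^d$ of homogeneous polynomials of degree $d$ on the fibers of $T^*M$. For a covariant tensor $a$ we write $a^\sharp$ for the polynomial obtained by raising indices. Put
$$
H=g^{-1}(p,p),\qquad \{F,G\}=\p_pF\cdot\p_xG-\p_xF\cdot\p_pG.
$$
The Killing operator is $DK=\{H,K\}$. It descends to an operator
$$
\cP^d/H\cP^{d-2}\to\cP^{d+1}/H\cP^{d-1},
$$
the conformal Killing operator, which we also denote by $D$. The quotients can be identified with bundles of trace-free tensors. Killing and conformal Killing tensors are the solutions of $DK=0$ for the respective operators. The class of a Killing tensor is a conformal Killing tensor, and the latter notion depends only on the conformal class of $g$.

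The symbol of $D$ at a covector $\xi\ne0$ is multiplication by $2g^{-1}(\xi,p)$. It is injective in both cases, also for null $\xi$, because the polynomial $H$ is irreducible over $\C$.

\subsection{\sl Prolongation.}\label{S1.2}
In flat space, Killing tensors of rank $d$ are polynomial in the coordinates of degree at most $d$ \cite{Th}, and trace-free conformal Killing tensors are polynomial of degree at most $2d$ \cite{E}. Let $l=d+1$ in the first case and $l=2d+1$ in the second. As there are no flat solutions homogeneous of degree $l$, the derivatives of $DK$ of order $l-1$ can be solved for all derivatives of $K$ of order $l$; cf.\ \cite{Wo,BCEG,KM,KVL}. Thus in local coordinates the jet $y=j^{l-1}K$ of an arbitrary section $K$ satisfies
\begin{equation}\label{prol}
\p_iy={\mathcal A}_i\,y+{\mathcal B}_i\,j^{l-1}(DK),\qquad i=1,\dots,n.
\end{equation}
The matrices ${\mathcal A}_i,{\mathcal B}_i$ are smooth. They depend smoothly on parameters if $g$ does, and they can be chosen analytic if $g$ is analytic.

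\begin{lemma}\label{LU}
If $K=0$ on a hypersurface and $DK$ vanishes to infinite order along it, then so does $K$. A solution of $DK=0$ on a connected domain is determined by its values on any piece of hypersurface.
\end{lemma}

\begin{proof}
The first claim follows from injectivity of the symbol, by induction on the number of transversal derivatives. The second follows from the first by integrating \eqref{prol} along curves.
\end{proof}

\subsection{\sl Vacuum developments.}\label{S1.3}
Near a spacelike hypersurface $\Sigma$ we use Gaussian coordinates, $g=-dt^2+h_t$, and put $\kappa=\frac12\p_th$. The vacuum equations consist of the constraints on $(h,\kappa)$ and the evolution equations
\begin{equation}\label{evol}
\p_th=2\kappa,\qquad \p_t\kappa=-\op{Ric}(h)-(\op{tr}_h\kappa)\kappa+2\kappa h^{-1}\kappa.
\end{equation}
For $\kappa=0$ the constraints say that $h$ is scalar-flat. Every solution of the constraints has a maximal globally hyperbolic development \cite{CG}. By local uniqueness, an isometry $\phi$ of an open part of the data extends to a neighborhood of this part. It preserves normal geodesics, so in Gaussian coordinates it is $\op{id}\times\phi$.

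We also need Cauchy stability with a parameter. Let $h_\ve$ be a family of scalar-flat metrics on $\Sigma=\R^{n-1}$, uniformly equivalent to the Euclidean metric and bounded with all derivatives in $(x,\ve)$. Then $(h_0,0)$ has a development $g_0$ in Gaussian form on a slab $M_T=(-T,T)\times\Sigma$. One can choose $T$, depending only on $h_0$, so that for small $\ve$ the data $(h_\ve,0)$ have a development $g_\ve$ on $M_T$ that is smooth in $(t,x,\ve)$. Indeed, in the wave map gauge relative to $g_0$ the equations reduce to a symmetric hyperbolic system \cite{FM}, \cite[Ch.~7]{HE}, in which $\ve$ can be treated as one more space variable. The variation $\dot g=\p_\ve g_\ve|_{\ve=0}$ satisfies
\begin{equation}\label{lin}
\Box\dot g_{ab}+2R_{acbd}\,\dot g^{cd}=0,\qquad
\nabla^a\bigl(\dot g_{ab}-\tfrac12(\op{tr}\dot g)(g_0)_{ab}\bigr)=0,
\end{equation}
where all operations refer to $g_0$. On $\Sigma$ we have $\dot g=\p_\ve h_\ve|_{\ve=0}$, and the spatial components of $\p_t\dot g$ vanish. The other components of $\p_t\dot g$ are fixed by the second equation in \eqref{lin}.

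\section{Initial data systems in the analytic category}\label{S2}

We begin with the positive result. In Gaussian coordinates write $K=\sum_{j=0}^dp_0^jK_j$, where $p_0$ is dual to $t$ and $K_j$ is a $t$-dependent tensor of rank $d-j$ on $\Sigma$. Set $K_j=0$ for $j>d$. Expanding $\{H,K\}=0$ in powers of $p_0$ gives evolution equations
\begin{equation}\label{Kevol}
\p_tK_j=\tfrac12\{h^{-1},K_{j+1}\}+(j+2)\,\kappa^\sharp K_{j+2},\qquad 0\le j\le d,
\end{equation}
and one constraint
$$
E:=\{h^{-1},K_0\}+2\kappa^\sharp K_1=0,
$$
the brackets being taken on $T^*\Sigma$. Let $E_j$ be the result of differentiating $E$ $j$ times by $t$ and eliminating all $t$-derivatives by \eqref{evol} and \eqref{Kevol}. Each $E_j$ is a natural differential expression on $\Sigma$ in $h,\kappa,K_0,\dots,K_d$, linear in the $K_i$.

\begin{theorem}\label{TA}
For all $n\ge3$ and $d\ge1$ there is a number $j_0=j_0(n,d)$ such that the system
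\begin{equation}\label{KID}
E_0=E_1=\dots=E_{j_0}=0
\end{equation}
has the following properties on every globally hyperbolic vacuum spacetime $(M^n,g)$ with a spacelike Cauchy hypersurface $\Sigma$.
\begin{enumerate}
\item[(i)] Its solutions are exactly the values on $\Sigma$ of the tensors that satisfy the Killing equation to infinite order along $\Sigma$.
\item[(ii)] If $g$ and $\Sigma$ are real-analytic, then restriction to $\Sigma$ is a bijection from the Killing tensors of rank $d$ on $M$ to the solutions of \eqref{KID}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the differential $\mathbb Q$-algebra, with $n-1$ commuting derivations, generated by the components of $h,\kappa,K_0,\dots,K_d$, regarded as indeterminates, and by $1/\det h$. Let $I_j\subset\mathcal R$ be the radical differential ideal generated by the components of $E_0,\dots,E_j$. By the Ritt--Raudenbush theorem \cite[Ch.~III]{Ko}, ascending chains of radical differential ideals in a finitely generated differential $\mathbb Q$-algebra stabilize. So there is $j_0$ with $I_j=I_{j_0}$ for all $j\ge j_0$.

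Smooth data on a chart $U\subset\Sigma$ define a differential homomorphism $\mathcal R\to C^\infty(U)$. Its kernel is radical, since $C^\infty(U)$ has no nilpotents. Hence \eqref{KID} implies $E_j=0$ for all $j$. By Borel's lemma any data $(K_0,\dots,K_d)$ extend to a tensor $K$ satisfying \eqref{Kevol} to infinite order along $\Sigma$, and for such $K$ we have $E_j=\p_t^jE|_{t=0}$. This proves (i).

In case (ii), take a solution of \eqref{KID} and extend it as in (i). By \eqref{prol} the jet $j^dK|_\Sigma$ solves a linear system $\p_iy={\mathcal A}_iy$ along $\Sigma$ with analytic coefficients, so the data are analytic. The Cauchy--Kovalevskaya theorem gives an analytic solution of \eqref{Kevol} near $\Sigma$. For this solution all $t$-derivatives of $E$ vanish on $\Sigma$, so it is a Killing tensor.

The extension to $M$ is Nomizu's argument \cite{N}. A Killing tensor given near a point of a convex analytic chart extends to the chart by integrating \eqref{prol} along the rays from this point. The extension is analytic, so it is still Killing. Hence the sheaf of Killing tensors is locally constant. Since $\Sigma\subset M$ is a homotopy equivalence, its sections near $\Sigma$ extend to $M$. Uniqueness follows from Lemma \ref{LU}.
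\end{proof}

The proof gives no bound on $j_0$. By (i), system \eqref{KID} is also the strongest local condition that the Killing equation imposes on smooth data. We will see that it is not sufficient.

\section{Discussion: on breaking a hidden symmetry}\label{S3}

A polynomial in Killing fields defined along all of $\Sigma$ propagates, because the fields do. So we look for a tensor that is a polynomial in Killing fields near each point of $\Sigma$, but in {\em different\/} fields near different points.

Such a tensor exists on the 3-sphere. Let $e_i$ and $f_i$ be orthonormal frames of left-invariant and right-invariant vector fields on $S^3=\op{SU}(2)$. Then
$$
e_1^2+e_2^2+e_3^2=f_1^2+f_2^2+f_3^2,
$$
since both sides equal the inverse of the round metric. This polynomial is the square of the total angular momentum in $\R^4$. It is an integral of every spacetime that is invariant under either of the two $\op{SU}(2)$ factors of $\op{SO}(4)$.

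In dimension 5 there are vacuum waves invariant under one factor only \cite{BCS}. We put a wave invariant under the first factor in one spherical shell, and a wave invariant under the second factor in a larger shell. Between the shells the data are $\op{SO}(4)$-invariant, and the two expressions for the integral agree. Thus there is a Killing tensor near the whole of $\Sigma$.

When the inner wave enters the outer one, its polarization is parallel transported through spheres that are squashed along a different Hopf fibration. After that it no longer commutes with the angular momentum. The next three sections turn this description into a proof, for all odd-dimensional spheres at once.

\section{Method to obstruct the extension}\label{S4}

In this section $D$ is the conformal Killing operator of a metric $g_0$, and $\Omega$ is a compact convex set with nonempty interior in a coordinate chart. We fix a point $o\in\Omega$. Congruences are modulo $H_0=g_0^{-1}(p,p)$.

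\subsection{\sl The first variation.}\label{S4.1}
The first step is a linearization in the style of Poincar\'e's non-integrability arguments. Prolongation makes it possible without any assumption on how the extensions depend on the parameter.

\begin{lemma}\label{LV}
Let $g_\ve$ be a smooth family of metrics on $\Omega$, and let $F$ be a Killing tensor of $g_0$ on $\Omega$. On a fixed neighborhood of $o$ let $F_\ve$ be a smooth family of Killing tensors of $g_\ve$ with $F_0=F$ and $\p_\ve F_\ve|_{\ve=0}=0$. Suppose that for a sequence $0\ne\ve_j\to0$ the germ of $F_{\ve_j}$ at $o$ extends to $\Omega$ as a conformal Killing tensor of $g_{\ve_j}$. Then there is a tensor $k$ on $\Omega$ such that $k\equiv0$ near $o$ and
\begin{equation}\label{var}
Dk\equiv\{\dot g^\sharp,F\}.
\end{equation}
\end{lemma}

\begin{proof}
For each $\ve$ integrate the homogeneous part of \eqref{prol} for $g_\ve$ along the segments issuing from $o$, with the jet of $F_\ve$ as the initial value. The component of order zero of the result is a class modulo $H_\ve$, smooth in $(x,\ve)$. It coincides with the class of $F_\ve$ near $o$, and with the extension whenever one exists. In particular, for $\ve=0$ it is the class of $F$. Choose a smooth family of representatives $\tilde F_\ve$ with $\tilde F_0=F$, and write
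$$
\{H_\ve,\tilde F_\ve\}=H_\ve L_\ve+R_\ve
$$
with $R_\ve$ trace-free for $g_\ve$. Then $L_0=R_0=0$ and $R_{\ve_j}=0$, so $\p_\ve R_\ve|_{\ve=0}=0$. Differentiating at $\ve=0$ and using $\p_\ve H_\ve|_{\ve=0}=-\dot g^\sharp$, we get \eqref{var} for $k=\p_\ve\tilde F_\ve|_{\ve=0}$. Near $o$ we have $\tilde F_\ve=F_\ve+H_\ve G_\ve$ with $G_0=0$, whence $k\equiv0$ there.
\end{proof}

\subsection{\sl Oscillating right hand sides.}\label{S4.2}
The second step turns solvability of \eqref{var} into an algebraic condition. Here the tensors are complex valued, and $\lambda\to+\infty$.

\begin{lemma}\label{LO}
Let $k_\lambda$ be sections on $\Omega$ that vanish near $o$, and suppose that $\|Dk_\lambda\|_{C^{l-1}(\Omega)}=O(\lambda^s)$ for some $s$. Let $u$ be a real function with $du\ne0$ on an open set $U\subset\Omega$, and suppose that $e^{-i\lambda u}Dk_\lambda\to f$ uniformly on $U$. Then at each point of $U$ the polynomial $f$ lies in the ideal generated by $H_0$ and $g_0^{-1}(du,p)$.
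\end{lemma}

\begin{proof}
Integrating \eqref{prol} along segments from $o$ gives $\|k_\lambda\|_{C^0(\Omega)}=O(\lambda^s)$. Let $\sigma$ be the symbol of $D$ at $du$. Fix Hermitian metrics on the bundles and a volume form. The formal adjoint of $D$ satisfies
$$
D^*(e^{i\lambda u}w)=e^{i\lambda u}(-i\lambda\sigma^*w+D^*w).
$$
As $\sigma$ is injective, $\sigma^*$ has a smooth right inverse $\rho$. Let $w_0$ be a section of $\ker\sigma^*$ with compact support in $U$. Fix an integer $J>s$ and put
$$
w_{j+1}=\rho D^*w_j,\qquad w_\lambda=\sum_{j=0}^J(i\lambda)^{-j}w_j.
$$
The sum telescopes, and $D^*(e^{i\lambda u}w_\lambda)=(i\lambda)^{-J}e^{i\lambda u}D^*w_J$. Therefore
$$
\langle f,w_0\rangle_{L^2}=\lim\langle Dk_\lambda,e^{i\lambda u}w_\lambda\rangle_{L^2}
=\lim\langle k_\lambda,D^*(e^{i\lambda u}w_\lambda)\rangle_{L^2}=0.
$$
So $f$ is pointwise orthogonal to $\ker\sigma^*$, that is, it lies in the image of $\sigma$.
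\end{proof}

\section{Initial data with two squashed shells}\label{S5}

Let $n=2m+1\ge5$, $N=n-2$ and $\Sigma=\C^m$, with polar coordinates $(r,\omega)\in\R_+\times S^N$. Denote by $\gamma$ the round metric of $S^N$, and put $C=\gamma^{-1}$. In Cartesian coordinates $C=\sum_{i<j}(x_ip_j-x_jp_i)^2$, so $C$ is a smooth tensor on $\Sigma$.

Consider the two orthogonal complex structures $\op{diag}(i,\dots,i,i)$ and $\op{diag}(i,\dots,i,-i)$. They generate commuting unit Killing fields $Z_1,Z_2$ of $\gamma$. Put
$$
\theta_j=\gamma(Z_j,\cdot),\qquad \tau=\gamma(Z_1,Z_2)=1-2|\omega_m|^2.
$$
The polynomials $C,Z_1,Z_2$ Poisson-commute, and $\{Z_j,\tau\}=0$. Let $G_j\subset\op{O}(2m)$ be the group of unitary and antiunitary maps of the $j$-th complex structure.

\subsection{\sl The constraint equation.}\label{S5.1}
The Berger metric $\alpha^2(\gamma-\theta_j^2)+\beta^2\theta_j^2$ on $S^N$ is $G_j$-invariant. The eigenvalues of its Ricci tensor on $Z_j^\perp$ and on $Z_j$ are, respectively,
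\begin{equation}\label{Berger}
(N+1)\alpha^{-2}-2\beta^2\alpha^{-4}\qquad\text{and}\qquad(N-1)\beta^2\alpha^{-4}.
\end{equation}
In particular, the metrics $\gamma_{j,B}=e^{2B}(\gamma-\theta_j^2)+e^{-2(N-1)B}\theta_j^2$ all have the same volume form, and their scalar curvature is
$$
\op{Sc}(B)=(N-1)\bigl((N+1)e^{-2B}-e^{-2(N+1)B}\bigr),\qquad \op{Sc}'(0)=0.
$$

Fix a small smooth function $b_0(r)$ that is positive on $(2,3)$ and zero elsewhere. For $b\in C_c^\infty((1,2))$ and small $\ve$ put $B=\ve b+b_0$ and
\begin{equation}\label{data}
h_\ve=\frac{dr^2}{A(r)}+r^2\gamma_{j,B(r)},\qquad
j=1\ \text{ for }r\le2,\quad j=2\ \text{ for }r\ge2.
\end{equation}
The level sets of $r$ have mean curvature $N\sqrt A/r$, and the squared norm of their second fundamental form is $A\bigl(N/r^2+N(N-1)B'^2\bigr)$. Hence the scalar curvature of $h_\ve$ equals
$$
\frac{\op{Sc}(B)}{r^2}-\frac{NA'}r-N(N-1)\Bigl(\frac1{r^2}+B'^2\Bigr)A.
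$$
We make it vanish by solving the linear equation
\begin{equation}\label{ODE}
rA'+(N-1)(1+r^2B'^2)A=\op{Sc}(B)/N,\qquad A=1\ \text{ for }r\le1.
\end{equation}
Since $\op{Sc}(B)>0$ for small $B$, the solution is positive. For $r\ge3$ it has the form $1-\op{const}\cdot r^{1-N}$.

Thus $(h_\ve,0)$ are smooth complete vacuum data. They are Euclidean for $r\le1$ and Schwarzschild--Tangherlini for $r\ge3$. They are as close to the Euclidean data as we wish, in any given $C^k$ norm, if $b_0$ and $\ve$ are small enough.

The metric $h_0$ does not depend on $b$, is $G_2$-invariant, and is Euclidean for $r\le2$. The supports of $b$ and $b_0$ are disjoint and $\op{Sc}'(0)=0$, so \eqref{ODE} gives $\p_\ve A|_{\ve=0}=0$. Therefore
\begin{equation}\label{doth}
\p_\ve h_\ve|_{\ve=0}=2r^2b(r)\,\psi,\qquad\psi=\gamma-N\theta_1^2.
\end{equation}
The tensor $\psi$ is trace-free and divergence-free on the round sphere, because $Z_1$ is a unit Killing field. Hence \eqref{doth} is trace-free and divergence-free for $h_0$.

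\subsection{\sl The integral near the initial hypersurface.}\label{S5.2}
For $d\ge2$ put
$$
F=C\,Z_2^{d-2},
$$
and extend this tensor off $\Sigma$ so that it is independent of $t$ in the Gaussian coordinates of the development of $(h_\ve,0)$.

\begin{lemma}\label{LK}
The tensor $F$ is Killing in a neighborhood of $\Sigma$.
\end{lemma}

\begin{proof}
The data are $G_1$-invariant on $\{r<2\}$ and $G_2$-invariant on $\{r>\max\op{supp}b\}$, and these two open sets cover $\Sigma$. The stabilizer in $G_j$ of a point $\omega\in S^N$ acts on $T_\omega S^N=\R Z_j\oplus Z_j^\perp$ without nonzero fixed vectors, and the summands are irreducible and inequivalent. By \S\ref{S1.3}, near the $j$-th set and for $r>0$ the development therefore has the form
\begin{equation}\label{warp}
q+\alpha^2(\gamma-\theta_j^2)+\beta^2\theta_j^2,
\end{equation}
where $q$ is a Lorentzian metric in the variables $(t,r)$, and $\alpha,\beta$ are positive functions of $(t,r)$. Its Hamiltonian is $q^{-1}+\alpha^{-2}C+(\beta^{-2}-\alpha^{-2})Z_j^2$. This commutes with $C$ and $Z_2$ for both values of $j$. At $r=0$ the Killing equation holds by continuity.
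\end{proof}

\subsection{\sl The background.}\label{S5.3}
Let $g_0$ be the development of $(h_0,0)$ on a slab $M_T$ as in \S\ref{S1.3}. For $r>0$ it has the form \eqref{warp} with $j=2$, so $F$ is a Killing tensor of $g_0$ on the whole slab. From now on $q,\alpha,\beta$ refer to $g_0$. This metric is invariant under $t\mapsto-t$, and it is the Minkowski metric near $\{t=0,\ r<2\}$.

Let $u(t,r)$ and $\bar u(t,r)$ be the outgoing and the ingoing optical functions of $q$:
$$
q^{-1}(du,du)=q^{-1}(d\bar u,d\bar u)=0,\qquad u=\bar u=r\ \text{ at }t=0,\qquad \p_tu<0<\p_t\bar u.
$$
We take $T$ so small that they are defined for $r>\frac12$, and that the radial null rays issuing from $\{t=0,\ 1\le r\le2\}$ stay in this region.

\begin{lemma}\label{LP}
Arbitrarily close to $(t,r)=(0,2)$ there are points with $u<2<\bar u$ at which $\alpha\ne\beta$.
\end{lemma}

\begin{proof}
Let $w=\log(\alpha/\beta)$. The difference of the two eigenvalues of $\op{Ric}(g_0)$ tangent to the spheres vanishes. By \eqref{Berger} this reads
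$$
\Box_qw+q^{-1}\bigl(d\log(\alpha^{N-1}\beta),dw\bigr)=(N+1)(\alpha^2-\beta^2)\alpha^{-4}.
$$
The right hand side is a smooth multiple of $w$. So $w$ solves a linear homogeneous wave equation in the characteristic coordinates $(u,\bar u)$.

Suppose that $w=0$ on $\{u<2<\bar u\}$ near the point $u=\bar u=2$. Then $w=0$ on the ray $\{u=2,\ \bar u\ge2\}$ near this point. By time reflection the same holds on $\{\bar u=2,\ u\ge2\}$. Uniqueness for the Goursat problem gives $w=0$ on $\{u\ge2,\ \bar u\ge2\}$ near the corner. This contradicts $w(0,r)=Nb_0(r)>0$ for $2<r<3$.
\end{proof}

\section{Non-propagation in dimension $n\ge5$}\label{S6}

\subsection{\sl The main result.}\label{S6.1}

\begin{theorem}\label{TS}
For all $n\ge5$ and $d\ge2$ there exist smooth complete vacuum initial data on an $(n-1)$-manifold $\Sigma$, and a Killing tensor $F$ of rank $d$ on a neighborhood of $\Sigma$ in their maximal globally hyperbolic development $M$, such that $F$ does not extend to $M$, not even as a conformal Killing tensor.

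For odd $n$ the data can be taken time-symmetric on $\Sigma=\R^{n-1}$, Schwarzschild--Tangherlini outside a ball, and arbitrarily close to the Euclidean data in any given $C^k$ norm.
\end{theorem}

\begin{proof}
Let first $n$ be odd. We use the data \eqref{data} and the tensor $F$ of Lemma \ref{LK}.

{\em Step 1: the choices.} By Lemma \ref{LP} we can fix a point $x_*=(t_*,r_*,\omega_*)$ with $0<t_*<T/2$ and $1<r_*<3$, at which
$$
1<u<2<\bar u,\qquad \alpha\ne\beta,\qquad 0<|\omega_m|<1.
$$
The last condition means that $d\tau\ne0$ and that $Z_1,Z_2$ are linearly independent at $\omega_*$. Choose $\chi\in C_c^\infty((1,2))$ with $\chi(u(x_*))\ne0$, and a number $r_o$ with $\max\op{supp}\chi<r_o<2$. Put
$$
o=(0,r_o,\omega_*),\qquad \Omega=[0,T/2]\times[1,3]\times{\mathcal U},
$$
where ${\mathcal U}\subset S^N$ is a closed coordinate ball centered at $\omega_*$.

We claim that for all large $\lambda$ at least one of the profiles $b=\chi\cos\lambda r$ and $b=\chi\sin\lambda r$ has the following property: for all sufficiently small $\ve\ne0$, the germ of $F$ at $o$ does not extend to $\Omega$ as a conformal Killing tensor of $g_\ve$. Since $(M_T,g_\ve)$ embeds into the maximal development, the claim implies the theorem for odd $n$. Assume that it is false for a sequence $\lambda\to\infty$.

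{\em Step 2: linearization.} By \S\ref{S1.3} and \eqref{doth}, the variation $\dot g$ solves the wave equation in \eqref{lin} with $\dot g=2r^2b\,\psi$ on $\Sigma$. This tensor is trace-free and divergence-free and is supported where $g_0$ is the Minkowski metric. So the gauge condition gives $\nabla_t\dot g=0$ on $\Sigma$.

By the finite speed of propagation, $\dot g=0$ near $o$. Hence the Gaussian coordinates of $g_\ve$ and $g_0$ differ by $O(\ve^2)$ near $o$. The tensors $F_\ve$ provided by Lemma \ref{LK} therefore satisfy the hypotheses of Lemma \ref{LV}.

Apply that lemma to both profiles and take a complex combination. We obtain sections $k_\lambda$ on $\Omega$, vanishing near $o$, with
\begin{equation}\label{kl}
Dk_\lambda\equiv\{\dot g_\lambda^\sharp,F\}\mod H_0.
\end{equation}
Here $\dot g_\lambda$ solves the wave equation in \eqref{lin} with the Cauchy data $(2r^2\chi e^{i\lambda r}\psi,\,0)$.

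{\em Step 3: high frequencies.} By Appendix \ref{A}, $\|\dot g_\lambda\|_{C^l(\Omega)}=O(\lambda^l)$, and $\dot g_\lambda$ is asymptotically the sum of an outgoing and an ingoing wave. The amplitudes of the latter are supported in $\{\bar u\in\op{supp}\chi\}$, so they vanish near $x_*$. Thus $e^{-i\lambda u}\dot g_\lambda\to a$ in $C^1$ near $x_*$, where
\begin{equation}\label{transp}
2\nabla_\ell a+(\Box u)\,a=0,\qquad a|_\Sigma=r^2\chi\,\psi,\qquad\ell=\op{grad}u.
\end{equation}
The tensor $F$ is tangent to the spheres, so $\{u,F\}=0$. Now \eqref{kl} gives $e^{-i\lambda u}Dk_\lambda\to\{a^\sharp,F\}$ near $x_*$, and Lemma \ref{LO} yields
\begin{equation}\label{ideal}
\{a^\sharp,F\}\in(H_0,\ell)\quad\text{at }x_*.
\end{equation}

{\em Step 4: the amplitude.} Let $\Pi(t,r)$ be the endomorphism of $TS^N$ equal to $\alpha^{-1}$ on $Z_2^\perp$ and to $\beta^{-1}$ on $Z_2$. Let $X$ be a vector field on $S^N$, regarded as independent of $(t,r)$. The Koszul formula for \eqref{warp} gives $\nabla_\ell X=\ell(\log\alpha)X$ if $X\perp Z_2$, and $\nabla_\ell Z_2=\ell(\log\beta)Z_2$. Hence $\Pi X$ is parallel along $\ell$ for every such $X$.

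On $\Sigma\cap\{r<2\}$ we have $\Pi=r^{-1}$. So the solution of \eqref{transp} is
$$
a^\sharp=\mu\cdot(\Pi\otimes\Pi)(C-NZ_1^2),
$$
where $\mu(t,r)$ solves $2\ell(\mu)+(\Box u)\mu=0$ with $\mu|_\Sigma=\chi$. In particular $\mu(x_*)\ne0$. With $c=\alpha/\beta-1$ we have
\begin{gather*}
(\Pi\otimes\Pi)C=\alpha^{-2}(C-Z_2^2)+\beta^{-2}Z_2^2=:H_S,\\
\Pi Z_1=\alpha^{-1}(Z_1-\tau Z_2)+\beta^{-1}\tau Z_2=\alpha^{-1}(Z_1+c\,\tau Z_2).
\end{gather*}
Thus $a^\sharp=\mu\bigl(H_S-N\alpha^{-2}(Z_1+c\,\tau Z_2)^2\bigr)$. Every ingredient of this formula commutes with $Z_2$, and every one except $\tau$ commutes with $C$. Therefore
\begin{equation}\label{obstr}
\{a^\sharp,F\}=-2N\mu\,\alpha^{-2}c\;(Z_1+c\,\tau Z_2)\,\{\tau,C\}\,Z_2^{d-1}.
\end{equation}

{\em Step 5: the contradiction.} Restrict \eqref{ideal} to the covectors with $p_t=p_r=0$. On them $\ell=0$ and $H_0=H_S$, so \eqref{obstr} must be divisible by $H_S$. At $x_*$ we have $\mu c\ne0$, the linear form $\{\tau,C\}=-2\op{grad}_\gamma\tau$ is nonzero, and $Z_1,Z_2$ are independent. So \eqref{obstr} is a nonzero product of linear forms. But $H_S$ is a nondegenerate quadratic form in $N\ge3$ variables, and hence irreducible. This contradiction proves the claim.

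{\em Step 6: even dimensions.} For even $n\ge6$ multiply the example of dimension $n-1$ by a flat circle with coordinate $z$. Then $F$ is a Killing tensor near the product hypersurface. Suppose that its germ along $\{o\}\times S^1$ extends to a conformal Killing tensor on $\Omega\times S^1$. By Lemma \ref{LU} the trace-free representative of the extension is independent of $z$. Setting $p_z=0$ in it gives a conformal Killing tensor on $\Omega$ that extends the germ of $F$ at $o$. This is impossible.
\end{proof}

\subsection{\sl Initial data systems and propagation identities.}\label{S6.2}
We recall the notions of \cite[\S2]{GK1}, \cite[\S2]{GK2}. An initial data system for $D$ is a system of differential equations on $\Sigma$, built from the Cauchy data, for the values of $K$ and of finitely many of its normal derivatives. Its solutions must be exactly those induced by the solutions of $DK=0$, in any globally hyperbolic vacuum development.

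A propagation identity consists of linear differential operators with
$$
P\circ D=S\circ Q,\qquad Q=R\circ D,
$$
where $P$ and $Q$ can be put in Cauchy--Kovalevskaya form and have globally well-posed smooth Cauchy problems.

\begin{cor}
Let $n\ge5$ and $d\ge2$, and let $D$ be the Killing or the conformal Killing operator in rank $d$.
\begin{enumerate}
\item[(a)] There is no initial data system for $D$ valid for all smooth vacuum data.
\item[(b)] On the spacetimes of Theorem \ref{TS} there is no propagation identity for $D$, of any order, covariant or not.
\item[(c)] The spacetimes constructed above contain a spacelike Cauchy hypersurface $\Sigma'$ and a smooth tensor $F'$ such that $DF'$ vanishes to infinite order along $\Sigma'$, but no solution of $DK=0$ near $\Sigma'$ agrees with $F'$ on $\Sigma'$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The domain of $F$ contains a globally hyperbolic development of $\Sigma$, so the data of $F$ would solve the system. They would then be induced by a solution on $M$. By Lemma \ref{LU} this solution would extend $F$.

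(b) We would have $QF=0$ near $\Sigma$. Let $K$ be the solution of $QK=0$ on $M$ with the same Cauchy data as $F$. It has the same infinite jet as $F$ along $\Sigma$. Then $P(DK)=0$ with zero data, so $DK=0$, and again $K$ extends $F$.

(c) We work on the slab $M_T$, multiplied by the circle if $n$ is even. Let $y$ solve $\p_ty={\mathcal A}_ty$ with $y=j^{l-1}F$ on $\Sigma$, and let $F'$ be its component of order zero. Let $\mathcal G$ be the open set of points near which $y=j^{l-1}F'$ and $DF'=0$. It contains $\Sigma$.

Choose $\phi\in C_c^\infty(\Sigma)$ with small gradient, such that $0\le\phi\le T/2$ and $\phi=T/2$ for $r\le3$. The graphs $\Sigma_s=\{t=s\phi\}$, $0\le s\le1$, are spacelike Cauchy hypersurfaces. By the proof of Theorem \ref{TS}, their union is not contained in $\mathcal G$. By compactness there is a least $s$ with $\Sigma_s\not\subset\mathcal G$. Put $\Sigma'=\Sigma_s$.

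This hypersurface lies in the closure of $\mathcal G$. So on $\Sigma'$ we have $y=j^{l-1}F'$, and $DF'$ vanishes to infinite order there. If a solution $K$ near $\Sigma'$ agreed with $F'$ on $\Sigma'$, then Lemma \ref{LU} would give $j^{l-1}K=y$ on $\Sigma'$. By \eqref{prol} this would hold near $\Sigma'$. Then $\Sigma'\subset\mathcal G$, a contradiction.
\end{proof}

In particular, for the Killing operator, $F'|_{\Sigma'}$ solves \eqref{KID}, but it does not generate a Killing tensor even for a short time.

\section{Conformal Killing tensors in dimension 4}\label{S7}

The construction above needs spheres of dimension at least 3. In dimension 4 we use plane waves instead. Single plane waves are known to carry irreducible Killing and conformal Killing tensors \cite{KT,GZ}. We find two waves, moving towards each other, that have such a conformal Killing tensor in common.

\subsection{\sl Colliding plane waves.}\label{S7.1}
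Consider the Szekeres metrics
$$
g=-2e^{-W}du\,dv+e^{-U}(e^Vdx^2+e^{-V}dy^2),
$$
with $U,V,W$ depending on $u,v$. The vacuum equations are \cite{Sz}, \cite[Ch.~6]{Gr}
\begin{gather}
U_{uv}=U_uU_v,\quad 2V_{uv}=U_uV_v+U_vV_u,\quad 2W_{uv}=V_uV_v-U_uU_v,\label{Sz1}\\
2U_{uu}=U_u^2+V_u^2-2U_uW_u,\qquad 2U_{vv}=U_v^2+V_v^2-2U_vW_v.\label{Sz2}
\end{gather}
The Hamiltonian is a nonzero multiple of
$$
\cH=p_up_v-\tfrac12s\,(p_x^2+p_y^2)-\tfrac12w\,(p_x^2-p_y^2),
$$
where $s=e^{U-W}\cosh V$ and $w=-e^{U-W}\sinh V$.

Fix an integer $\nu\ge3$. For small $z\ge0$ define functions $U_0,V_0,W_0$ of $z$ by
\begin{gather*}
V_0=-\op{artanh}z^\nu,\qquad W_0=U_0-\tfrac12\log(1-z^{2\nu}),\\
2U_0''=U_0'^2+V_0'^2-2U_0'W_0',\qquad U_0(0)=U_0'(0)=0,
\end{gather*}
and extend them by zero to $z<0$. They are of class $C^{\nu-1}$, and $U_0,W_0=O(z^{2\nu})$.

On a small square $|u|,|v|<\eta$ solve the Goursat problem for \eqref{Sz1}, with these functions as the data on both axes. Explicitly, $e^{-U}=e^{-U_0(u)}+e^{-U_0(v)}-1$, the equation for $V$ is then linear, and $W$ is found by a quadrature. The solution is of class $C^{\nu-1}$ and is smooth on each closed quadrant.

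By \eqref{Sz1}, the difference $\delta$ of the two sides of the first equation in \eqref{Sz2} satisfies $\delta_v=U_v\delta$. It vanishes at $v=0$, and hence everywhere. The second equation is treated in the same way. So $g$ is a vacuum metric on $M=(-\eta,\eta)^2\times\R^2$.

For $v\le0$ the solution depends only on $u$, and for $u\le0$ only on $v$. Thus, with $z_+=\max(z,0)$,
\begin{equation}\label{before}
s=1,\qquad w=u_+^\nu+v_+^\nu\qquad\text{if }\min(u,v)\le0.
\end{equation}
In the interaction region $\mathcal Q=\{u\ge0,\ v\ge0\}$ put $\varrho=u+v$. Equations \eqref{Sz1} give the Taylor expansions
\begin{gather*}
U=U_0(u)+U_0(v)+O(\varrho^{4\nu}),\qquad V=-u^\nu-v^\nu+O(\varrho^{3\nu}),\\
W=W_0(u)+W_0(v)+\tfrac12u^\nu v^\nu+O(\varrho^{4\nu}).
\end{gather*}
Since $\log s=U-W+\frac12V^2+O(V^4)$, we obtain
\begin{equation}\label{after}
s=1+\tfrac12u^\nu v^\nu+O(\varrho^{4\nu})\qquad\text{in }\mathcal Q.
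\end{equation}

Let $\Sigma$ be the product of $\R^2(x,y)$ with a smooth graph of negative slope that joins the corners $(-\eta,\eta)$ and $(\eta,-\eta)$ and passes through $(-\eta/2,-\eta/2)$. This is a spacelike Cauchy hypersurface of $M$ contained in $M\setminus\mathcal Q$.

\subsection{\sl The cubic integral.}\label{S7.2}

\begin{theorem}\label{T4}
For every integer $\nu\ge3$ the globally hyperbolic vacuum spacetime $(M^4,g)$ of class $C^{\nu-1}$ constructed above has the conformal Killing tensor
$$
F=\nu\,(p_x^2-p_y^2)(xp_y-yp_x)+4p_xp_y\,(up_u+vp_v+xp_x+yp_y)
$$
on the neighborhood $M\setminus\mathcal Q$ of $\Sigma$. No conformal Killing tensor of class $C^1$ on $M$ agrees with $F$ near $\Sigma$.
\end{theorem}

\begin{proof}
Let $\cE=u\p_u+v\p_v$. We have
\begin{gather*}
\{\cH,xp_y-yp_x\}=-2w\,p_xp_y,\\
\{\cH,up_u+vp_v+xp_x+yp_y\}=2\cH-\cE\cH.
\end{gather*}
Consequently
\begin{equation}\label{HF}
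\{\cH,F\}=8p_xp_y\cH+2p_xp_y\bigl[(\cE s)(p_x^2+p_y^2)+(\cE w-\nu w)(p_x^2-p_y^2)\bigr].
\end{equation}
By \eqref{before} the square bracket vanishes outside $\mathcal Q$, which proves the first claim.

Suppose that $F'$ is an extension. The operator $D$ has injective symbol, so $F'$ is smooth inside each quadrant. By \eqref{prol} it is smooth up to the boundary of each quadrant. The three quadrants outside $\mathcal Q$ meet $\Sigma$, so Lemma \ref{LU} gives $F'\equiv F$ on them.

Represent classes modulo $\cH$ by polynomials with no monomial divisible by $p_up_v$. The tensor $F$ already has this form. Then $R=F'-F$ vanishes on both faces of $\mathcal Q$.

The translations and reflections in $x$ and $y$ are isometries. The derivatives $\p_xF$ and $\p_yF$ are polynomials in $p_x,p_y$ with constant coefficients, hence Killing tensors. So $\p_xR$ and $\p_yR$ are conformal Killing tensors on $\mathcal Q$ that vanish on its faces. They are zero by Lemma \ref{LU}. Next, $F$ changes sign under each of the reflections $x\mapsto-x$ and $y\mapsto-y$, and by the same lemma so does $F'$. Thus the cubic $R$ is independent of $x,y$ and is odd in both $p_x$ and $p_y$:
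$$
R=p_xp_y\bigl(f_1(u,v)\,p_u+f_2(u,v)\,p_v\bigr).
$$

The monomials $p_xp_yp_u^2$ and $p_xp_yp_v^2$ do not occur in any multiple of $\cH$. Their coefficients in $\{\cH,F'\}$ are $\p_vf_1$ and $\p_uf_2$, so these derivatives vanish. As $f_1=f_2=0$ on the faces, we get $R=0$. Then \eqref{HF} forces $\cE s=0$ in $\mathcal Q$, contrary to \eqref{after}.
\end{proof}

The rank of $F$ does not depend on $\nu$. So in dimension 4 there is no initial data system for conformal Killing tensors of rank 3 that is valid for all vacuum metrics of some finite class $C^k$, however large $k$ is. These examples are not $C^\infty$, and $F$ is only a conformal Killing tensor. Whether Killing tensors propagate in smooth four-dimensional vacuum spacetimes remains open.

\appendix

\section{Geometric optics}\label{A}

For completeness we recall the construction of Lax \cite{L} in the form used in Section \ref{S6}. Let $\mathcal L$ be the wave operator in \eqref{lin} on the slab $M_T$, and put $u_+=u$, $u_-=\bar u$. Since $du_\pm$ are null,
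$$
\mathcal L(e^{i\lambda u_\pm}a)=e^{i\lambda u_\pm}(i\lambda\,\mathcal T_\pm a+\mathcal La),\qquad
\mathcal T_\pm=2\nabla_{\op{grad}u_\pm}+\Box u_\pm.
$$
Let $\Phi$ be a tensor along $\Sigma$ with compact support in $\{1<r<2\}$. To solve $\mathcal L\dot g_\lambda=0$ with the data $(e^{i\lambda r}\Phi,0)$, put
$$
\dot g_\lambda^{(J)}=\sum_\pm e^{i\lambda u_\pm}\sum_{j=0}^J(i\lambda)^{-j}a_{\pm,j},\qquad
\mathcal T_\pm a_{\pm,j}=-\mathcal La_{\pm,j-1},\quad a_{\pm,-1}=0.
$$
The initial values for these transport equations are $a_{\pm,0}=\frac12\Phi$ and, for $j\ge1$, the solutions of
$$
a_{+,j}+a_{-,j}=0,\qquad\sum_\pm\bigl((\p_tu_\pm)\,a_{\pm,j}+\nabla_ta_{\pm,j-1}\bigr)=0\qquad\text{on }\Sigma.
$$
This system is uniquely solvable because $\p_tu_-=-\p_tu_+\ne0$ on $\Sigma$. All $a_{\pm,j}$ are supported on the corresponding rays issuing from $\op{supp}\Phi$.

The errors in the equation and in the Cauchy data are $O(\lambda^{s-J})$ in the Sobolev norm $H^s$. By the energy estimate and the Sobolev embedding, for any $k$ we have $\dot g_\lambda-\dot g_\lambda^{(J)}=O(\lambda^{-k})$ in $C^k(\Omega)$ once $J$ is large enough. In particular $\|\dot g_\lambda\|_{C^k(\Omega)}=O(\lambda^k)$. Moreover, $e^{-i\lambda u}\dot g_\lambda\to a_{+,0}$ with all derivatives away from the ingoing rays. For $\Phi=2r^2\chi\psi$ this gives \eqref{transp}.

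\end{document}
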